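\documentclass[11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref,cite}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newtheorem{strategy}{Strategy}
\let\oldstrategy\strategy
\renewcommand{\strategy}{\oldstrategy\normalfont}
\newcommand{\SA}{\mathsf{A}}
\newcommand{\SB}{\mathsf{B}}

\title{From Majority to Plurality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that a deterministic algorithm needs $13n/8-O(n^{2/3})$ equality queries to find an item of the plurality color among $n$ three-colored items. This improves the lower bound of $3n/2-O(1)$ proved in 2005 by Aigner, De Marco, and Montangero, removes three quarters of the gap to their upper bound of $5n/3$, and implies that randomization helps for this problem. We also prove that $5n/3$ is asymptotically optimal among algorithms that hold $o(n)$ items at a time. For unrestricted algorithms the exact constant remains open.
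\end{abstract}

\section{Introduction}

In many search problems the input is a set of colored items, and the colors can be examined only through an oracle that compares them. The best known example is the \emph{majority problem}. With two colors, and an oracle that says whether two items match, its complexity is exactly $n$ minus the number of ones in the binary representation of~$n$~\cite{SakWer,AloReiSch}. One way to generalize the problem is to enlarge the queries. De Marco and Kranakis~\cite{DeMKra} introduced oracles on $k$-item subsets, and Eppstein and Hirschberg~\cite{EppHir} found their complexity to within a constant factor when the oracle returns the discrepancy of the subset; see also~\cite{GerViz}.

The other way is to add a color. A majority need no longer exist, and the natural goal is an item of the \emph{plurality} color, the one that occurs more often than any other. Here the leading term is unknown even for three colors and queries of size two. Aigner, De Marco, and Montangero~\cite{AigDeMMon} proved that $3\lfloor n/2\rfloor-2$ queries are necessary and that $\lfloor 5n/3\rfloor-2$ are sufficient. Dvo\v{r}\'ak et al.~\cite{DvoEtAl} showed that the randomized complexity is $(3/2+o(1))n$. Later papers treat many colors~\cite{KraSgaTic} and queries of size three~\cite{GerLenViz}, but to our knowledge neither deterministic leading term has been improved. In particular, it was possible that deterministic and randomized algorithms are equally good.

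We rule out this possibility by raising the deterministic lower bound from $1.5n$ to $1.625n$, against an upper bound of about $1.667n$. We do not close the gap for all algorithms. We do close it for algorithms that work on $o(n)$ items at a time, a class that already attains the upper bound.

Our adversary pretends for as long as it can that there are only two colors. It then introduces the third color in one of three ways, depending on what the algorithm has built. Several of its ingredients are familiar. Using two colors while threatening a third goes back to~\cite{AigDeMMon}. Answering ``unequal'' whenever possible is the standard adversary for finding the whole color partition~\cite{DvoEtAl}. Answering ``equal'' to keep items from canceling is characteristic of the two-color problem~\cite{SakWer}. Like the even-$k$ adversary of Eppstein and Hirschberg~\cite{EppHir}, ours gives up on a component once it passes a threshold chosen to balance two error terms. What is new is the delayed choice among the three endings, and the way their queries are counted.

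\subsection{Notational conventions and problem statement}

The input consists of $n$ items, each having one of three colors $a,b,c$. A \emph{query} names two different items, and its answer is either \emph{equal} or \emph{unequal}. An algorithm must return an item whose color is strictly more frequent than each of the other two, or report that there is no such item. We use the following terms:
\begin{itemize}
\item A coloring is \emph{consistent} if it agrees with all answers given so far. The output of a correct algorithm must be valid for every consistent coloring.
\item A \emph{cluster} is a connected component of the graph of equal answers.
\item Two items are \emph{separated} if they have been queried together and the answer was unequal.
\item An algorithm has a \emph{working set} of size $m$ if it holds at most $m$ items at a time, queries only items that it holds, and never takes back an item that it has put down. It may remember all answers, and may return any item.
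\end{itemize}
Throughout, $n$ is sufficiently large and $L=\lceil n^{1/3}\rceil$. We write $x\gtrsim y$ for $x\ge y-O(n^{2/3})$; note that $n/L$ and $L^2$ are both $O(n^{2/3})$. In the lower bounds we fix a correct deterministic algorithm. We assume that it never makes more than $2n$ queries, as otherwise there is nothing to prove.

\subsection{New results}

We prove the following.
\begin{itemize}
\item Every deterministic algorithm makes at least $13n/8-O(n^{2/3})$ queries in the worst case. The best previous bound was $3\lfloor n/2\rfloor-2$~\cite{AigDeMMon}. By~\cite{DvoEtAl}, randomized algorithms are therefore better than deterministic ones by a factor of at least $13/12-o(1)$.
\item Every deterministic algorithm with a working set of size $m$ makes at least $5n/3-O(m+n^{2/3})$ queries in the worst case. This is asymptotically tight whenever $3\le m=o(n)$.
\end{itemize}

\section{Upper bound}
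\label{sec:upper}

The upper bound is due to Aigner et al.~\cite{AigDeMMon}. We include a version of it to show that a working set of size three is enough.

Read the items one at a time, and cancel three items of distinct colors whenever possible. After $k$ items, $t$ triples have been canceled, and what remains forms two monochromatic piles of sizes $x\ge y\ge 0$. Hold one representative of each nonempty pile. Compare a new item first with the smaller pile, if that pile is nonempty, and then, if it has not matched, with the larger pile, if that pile is nonempty. Stop when $x-y>n-k$ or $k=n$. Return the representative of the larger pile if $x>y$, and otherwise report a tie.

Each item costs at most two queries. It increases $t+y$ by at most one, and when it does so it costs only one query. The total is therefore at most $2k-(t+y)=5t+2x+y\le\frac53(3t+2x)$. The algorithm did not stop one item earlier, so $3t+2x=k+x-y\le n+2$. Thus it makes at most $\frac53(n+2)$ queries.

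\section{Lower bound}

Our adversary begins with a two-color stage, in which it divides the items into two sides. It then uses one of three endings:
\begin{enumerate}
\item If one side is small and much of the other side has been identified, it freezes the count of one color, and gives the other two colors to the untouched items in equal numbers.
\item If one side reaches about $n/2$ items and the other is not small, it hides a few items of the third color in the second side.
\item If one side reaches about $n/2$ items, few of them have been identified, and the other side is small, it splits the large side between two colors.
\end{enumerate}
Each ending keeps two colors nearly tied. We first explain what a near tie forces the algorithm to do, and then describe the stage and the endings.

\subsection{When an algorithm can stop}

\begin{lemma}
\label{lem:stop}
Suppose that the algorithm has stopped. Let $\chi$ be a consistent coloring in which $p$ is a most frequent color, and in which another color $p'$ has at most $\Delta$ fewer items than~$p$. Let $i\ne j$ be colors with $i=p$ or $j=p'$. Let $\mathcal K$ be a family of disjoint nonempty sets of items of color $i$, each of size less than $L$, such that recoloring the union of any subfamily with color $j$ gives a consistent coloring. Then the sets in $\mathcal K$ contain at most $\Delta+2L$ items altogether.
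\end{lemma}

\begin{proof}
Suppose that the algorithm reported a tie, and recolor the sets one at a time. Each of the three differences between color counts changes strictly monotonically, so it is zero at most once. Every coloring in the sequence must have a tie, so the sequence has at most three colorings and $\mathcal K$ has at most two sets.

Suppose instead that the algorithm returned an item, which must have color $p$ in $\chi$. Recolor all sets except the one containing this item, if there is one. The item still has color $p$, so $p$ must still be more frequent than $p'$. Each recolored item reduces the lead of $p$ over $p'$ by at least one. Hence fewer than $\Delta$ items were recolored.
\end{proof}

\subsection{The two-color stage}

The adversary partitions the items into \emph{groups}, and divides each group into two \emph{sides}, which may be empty. One group is the \emph{base} and the others are \emph{floating}. Initially the base is empty and each item is a floating group.

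The adversary also distinguishes \emph{settled} items, whose colors it has fixed, from \emph{open} items. Settled items always lie in the base. The open items are partitioned into \emph{classes}, each contained in one side of one group. Initially each item is an open class. A class is \emph{heavy} if it has at least $L$ items, or if one of its items is separated from at least $L$ others.

\begin{strategy} for answering a query on items $x$ and $y$:
\label{str:main}
\begin{enumerate}
\item If $x$ and $y$ lie in different groups, answer unequal. Merge the groups so that $x$ and $y$ are on opposite sides; if one group was the base, the result is the base. Call this query a \emph{link}.
\item If they lie on opposite sides of one group, answer unequal.
\item If they lie on the same side of one group:
\begin{enumerate}
\item If both are open, answer equal and merge their classes.
\item If exactly one is open, settle its class, and then answer according to the two colors.
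\item If both are settled, answer according to their colors.
\end{enumerate}
\item After answering, merge any floating group of at least $L$ items into the base, matching up the sides arbitrarily. Then settle every heavy class.
\end{enumerate}
\end{strategy}

We call one application of these rules a \emph{step}. Between steps, floating groups and open classes have fewer than $L$ items. A class has fewer than $2L$ items when it is settled, and all of its items receive the same color. The two sides of the base will always use disjoint sets of colors. In the two-color stage each side uses just one color, which the adversary names later.

An \emph{alignment} matches the sides of every floating group with the sides of the base. An open item has been declared equal only to items of its own class, and is separated only from items on the opposite side of its group. Therefore we get a consistent coloring by choosing any alignment, and giving each open class any color that belongs to its side.

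Let $\SA$ and $\SB$ be the two sides of the base, of sizes $A$ and $B$. During the two-color stage we name them so that $A\ge B$; when an ending begins, the names become fixed. Let $F=n-A-B$ be the number of floating items. Let $\mu$ be the sum, over all floating groups, of the size of the smaller side, and put
\[
X=A+\mu,\qquad Y=B+\mu.
\]

\begin{lemma}
\label{lem:book}
Under Strategy~\ref{str:main} the following hold.
\begin{enumerate}
\item[(a)] Rule~4 merges at most $n/L$ groups into the base, and settles at most $5n/L$ classes.
\item[(b)] The base contains at least $A+B-n/L$ links. A floating group of $s$ items contains $s-1$ links.
\item[(c)] An alignment puts between $Y$ and $n-X$ items on side $\SB$, and both extremes occur. Reversing one floating group changes this number by less than $L$.
\item[(d)] $X$ and $Y$ never decrease. In one step, each of $X$, $Y$, and $A+B$ grows by less than $2L$. In the two-color stage, so does the number of settled items on either side.
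\end{enumerate}
\end{lemma}

\begin{proof}
The groups merged by rule~4 are disjoint, and so are the classes that it settles. At most $n/L$ of these classes have $L$ or more items. There are at most $2n$ queries, so at most $4n/L$ items are separated from $L$ or more others. This proves~(a). The links form a spanning tree of each floating group, and a spanning forest of the base with one tree for each group merged by rule~4. This proves~(b). For~(c), put the smaller side of every floating group, or the larger side of every floating group, with $\SB$.

For~(d), when two floating groups merge, each side of the result is at least as large as the sum of their smaller sides. When a floating group joins the base, each side of the base gains at least its smaller side. The floating groups involved in one step have fewer than $2L$ items in total. Finally, rule~3 leads to the settling of at most one class. Rules~1 and~2 can make only the classes of $x$ and $y$ heavy, and these are on opposite sides.
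\end{proof}

\begin{lemma}
\label{lem:early}
The algorithm cannot stop during the two-color stage while $X<n/2-4L$.
\end{lemma}

\begin{proof}
If the output is an item of a floating group, fix the alignment of that group. By Lemma~\ref{lem:book}(c), the remaining groups can be aligned to put at least $n-X-L>n/2$ items on whichever side we wish. So either of the two colors can be made the majority without changing the color of the output item, and no output is valid for both colorings.
\end{proof}

\subsection{Ending by pairing the untouched items}

For a subset $I$ of $\SA$, define
\[
g(I)=|I|-\max(A-|I|,\,B)-F/2 .
\]
This is the lead that $I$ would have over the other two colors, if the rest of $\SA$ had a second color, $\SB$ had a third, and the floating items were shared equally between those two. The first ending replaces Strategy~\ref{str:main} by the following.

\begin{strategy} given a union of clusters $I\subseteq\SA$ that includes all settled items of $\SA$:
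\label{str:pair}
\begin{enumerate}
\item Give color $a$ to $I$, color $c$ to $\SA\setminus I$, and color $b$ to $\SB$.
\item Give colors $b$ and $c$ to the two sides of each floating group that has at least two items. Choose greedily, so that the two totals from these groups differ by less than $L$.
\item The other $r$ floating items have never been queried. Leave them uncolored, with quotas of $\lfloor r/2\rfloor$ for color $b$ and $\lceil r/2\rceil$ for color $c$.
\item While neither quota is full, answer unequal to every query that involves an uncolored item. If the other item has color $a$, do nothing more. If it has color $b$ or $c$, give the uncolored item the other of these two colors. If both items are uncolored, give one of them color $b$ and the other color $c$.
\item Once a quota is full, give the other color to all remaining items. Answer every query on two colored items truthfully.
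\end{enumerate}
\end{strategy}

\begin{lemma}
\label{lem:pair}
Suppose that the adversary switches from the two-color stage to Strategy~\ref{str:pair} with $-8L\le g(I)\le-3L$. Let $u$ and $v$ be the numbers of clusters in $I$ and in $\SB$ at that time. Then the total number $q$ of queries satisfies
\[
q\gtrsim\frac{3n+A+B}{2}-u-v .
\]
\end{lemma}

\begin{proof}
When the algorithm stops, fill both quotas to get a consistent coloring $\chi$. Let $p$ be the more frequent of $b$ and $c$ in $\chi$. Its count is within $L$ of $|I|-g(I)$, and so lies between $|I|$ and $|I|+9L$. We may thus apply Lemma~\ref{lem:stop} with $p'=a$ and $\Delta=9L$. Let $\kappa$ be the final number of clusters outside $I$. We count five disjoint sets of queries.
\begin{itemize}
\item There are at least $|I|-u$ equal answers inside $I$.
\item There are at least $n-|I|-\kappa$ equal answers outside $I$.
\item By Lemma~\ref{lem:book}(b), there are at least $A+B-n/L+(F-r)/2$ links.
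\item There are $\gtrsim\kappa-v$ unequal answers, other than links, between $I$ and its complement. To see this, consider the clusters of color $b$ that have fewer than $L$ items and are not separated from any item of $I$. Any subfamily of them can be recolored $a$, so by Lemma~\ref{lem:stop} there are $O(L)$ of them. The same holds for color $c$. At most $n/L$ clusters have $L$ or more items. At most $v$ clusters have a link to $I$, since the other end of such a link is in $\SB$. Every remaining cluster outside $I$ supplies one of the required answers.
\item There are $\gtrsim r/2$ unequal answers between colors $b$ and $c$ after the switch. The items that rule~4 assigns to any one color are assigned by distinct queries of this kind, so the claim holds if a quota has been filled. If not, consider the uncolored items that receive color $p$ in $\chi$. Each of them can be moved to the other of $b$ and $c$. By Lemma~\ref{lem:stop} there are $O(L)$ of them, so the quota for $p$ is full except for $O(L)$ items.
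\end{itemize}
Adding these bounds gives $q\gtrsim n+A+B+F/2-u-v$, and $F=n-A-B$.
\end{proof}

\subsection{Splitting a side}

In the other two endings the adversary continues to follow Strategy~\ref{str:main}, but lets one side carry two colors. It chooses one side of the base to be \emph{plain} and the other to be \emph{split}. It also chooses a \emph{cap} $\alpha$, at least as large as the number of items already settled on the split side.

\begin{strategy} additions to Strategy~\ref{str:main} for splitting a side:
\label{str:split}
\begin{enumerate}
\item Settled items on the plain side have color $b$. The items already settled on the split side have color $a$.
\item When a class on the split side is settled, give it color $a$ if this leaves at most $\alpha$ items of that color, and color $c$ otherwise.
\item At one chosen time, \emph{freeze}: merge into the base every floating group whose sides have different sizes. In a \emph{low} freeze the smaller side of each such group becomes plain, and in a \emph{high} freeze the larger side does.
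\end{enumerate}
\end{strategy}

Lemma~\ref{lem:book}(a) holds throughout, and we use its other parts only up to the freeze. After the freeze every floating group has sides of equal size, so the number of plain items no longer depends on the alignment.

When the algorithm stops, we choose an alignment, and let $\beta$ be its number of plain items. We obtain a consistent coloring $\chi$ by coloring the classes that are still open as if they were being settled. We continue to call these classes open.

\begin{lemma}
\label{lem:split}
Suppose that $\delta=\beta-\alpha$ satisfies $0\le\delta\le 8L$, that $3\alpha\ge n+2L$, and that $n-\alpha-\beta>\delta+4L$. Then at most $\delta+6L$ items on the split side are open. Moreover, all but $O(L)$ of the open plain classes are separated both from an item of color $a$ and from an item of color $c$.
\end{lemma}

\begin{proof}
The split side has $n-\beta>\alpha$ items, so some class receives color $c$. From that time on, color $a$ has more than $\alpha-2L$ items. Hence color $c$ has at least $n-\alpha-\beta$ items in $\chi$, and fewer than $n-2\alpha+2L\le\alpha$. We may therefore apply Lemma~\ref{lem:stop} with $p=b$, $p'=a$, and $\Delta=\delta+2L$.

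The open classes of color $c$ can be recolored $a$, so they contain at most $\delta+4L$ items. Color $c$ has more items than that, so one of its classes was settled before the algorithm stopped. At that point fewer than $2L$ places remained under the cap. Thus fewer than $2L$ open items have color $a$, proving the first claim.

The open plain classes that are not separated from color $a$ can be recolored $a$, and those not separated from color $c$ can be recolored $c$. Applying Lemma~\ref{lem:stop} to each family proves the second claim.
\end{proof}

A \emph{final class} is a class as it was when it was settled, or as it is at the end if it remains open. The final classes partition the items. A final class $K$ \emph{owns} the following queries:
\begin{itemize}
\item the $|K|-1$ queries that merged its items;
\item the query that settled it, if it was settled by rule~3(b) of Strategy~\ref{str:main};
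\item if $K$ is plain, all queries between an item of $K$ and an item of the split side.
\end{itemize}
No query has two owners. Call $K$ \emph{regular} if it was settled by rule~3(b), or if it is an open plain class separated from both $a$ and $c$.

\begin{lemma}
\label{lem:links}
Suppose that the adversary has frozen, and that the hypotheses of Lemma~\ref{lem:split} hold. Let $X$ and $Y$ have their values from just before the freeze, and let $h$ floating groups survive it. Then:
\begin{enumerate}
\item[(a)] all but $O(n^{2/3})$ final classes are regular, and the classes of the split side own $\gtrsim n-\beta$ queries;
\item[(b)] the number of links made after the freeze is $\gtrsim h$, and the total number $N$ of links satisfies $N\gtrsim X+Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) follows from Lemmas~\ref{lem:book}(a) and~\ref{lem:split}, since a regular class $K$ on the split side owns $|K|$ queries.

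Every floating group that remains at the end contains an open item of the split side, so $O(L)$ of them remain. The number of floating groups drops by one with each link, and rule~4 removes at most $n/L$ more. So $\gtrsim h$ links are made after the freeze. At the freeze, a floating group whose smaller side has $s$ items contains at least $2s$ links if its sides differ in size, and $2s-1$ links otherwise. With Lemma~\ref{lem:book}(b), this gives at least $A+B-n/L+2\mu-h=X+Y-h-n/L$ links before the freeze.
\end{proof}

\subsection{Ending with a few items of the third color}

\begin{lemma}
\label{lem:few}
Suppose that the two-color stage has just reached $X\ge n/2-4L$ for the first time. Then the adversary can force $\gtrsim n+X+Y$ queries.
\end{lemma}

\begin{proof}
Make $\SA$ plain, set $\alpha=X$, and perform a low freeze at once. The cap is allowed because $B\le X$. By Lemma~\ref{lem:book}(d) we have $n/2-4L\le\beta=\alpha<n/2-2L$. So Lemma~\ref{lem:split} applies with $\delta=0$, and $\chi$ has fewer than $n-2\alpha+2L\le 10L$ items of color $c$.

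These items meet only $O(L^2)$ links. Indeed, when one of them is settled, or at the end if it remains open, it is separated from at most $L$ items. And once the first of them is settled, fewer than $10L$ items of the split side are open. Each floating group contains one of those items, so fewer than $10L$ further links are made.

Now let $K$ be a regular plain class that has no link to an item of color $c$. It owns its links, its $|K|-1$ merging queries, and one more query: either the one that settled it, or the one that separated it from color $c$. Every other plain class owns at least its links and its merging queries, and there are $O(n^{2/3})$ such classes. Every link has exactly one plain end, so the plain classes own $\gtrsim\beta+N$ queries. By Lemma~\ref{lem:links}, the total is $\gtrsim(n-\beta)+\beta+X+Y$.
\end{proof}

\subsection{Ending with many items of the third color}

When color $c$ is common, a link can serve two purposes, because it may also be the query that separates a plain class from $c$. The following weight measures what we can still count. For a plain item $x$, let $d(x)$ be the number of links at $x$, and put
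\[
\varphi(x)=\max\bigl(d(x),\,1+d(x)/2\bigr).
\]
Thus $\varphi(x)-d(x)$ equals $1$, $1/2$, or $0$ according as $d(x)$ is $0$, $1$, or at least $2$. Each new link at $x$ increases $\varphi(x)$ by at least $1/2$.

\begin{lemma}
\label{lem:weight}
A regular plain class $K$ owns at least $\sum_{x\in K}\varphi(x)$ queries. Any other plain class owns at least this number minus one.
\end{lemma}

\begin{proof}
Let $D=\sum_{x\in K}d(x)$, so that $\sum_{x\in K}\varphi(x)\le D+|K|$. Every plain class owns at least $D+|K|-1$ queries, and one that was settled by rule~3(b) owns at least $D+|K|$.

It remains to consider an open regular class, which owns at least $\max(D,2)+|K|-1$ queries. If $D\le1$, this is at least $D+|K|$. If $D\ge2$, then either some item has two or more links or two items have one link each. In both cases $\sum_{x\in K}\varphi(x)\le D+|K|-1$.
\end{proof}

\begin{lemma}
\label{lem:many}
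Suppose that the two-color stage has just reached $X\ge n/2-4L$ for the first time, that $Y<n/8$, and that at most $3n/8$ items of $\SA$ are settled. Then the adversary can force $\gtrsim 13n/8$ queries.
\end{lemma}

\begin{proof}
Write $A_0,B_0,X_0,Y_0$ for the current values. Make $\SB$ plain, set $\alpha=\lfloor 3n/8\rfloor$, and continue. Freeze after the first step at which one of the following holds, preferring the first if both do:
\begin{enumerate}
\item $Y\ge\alpha$. Perform a low freeze, so that $\alpha\le\beta=Y<\alpha+2L$.
\item $X>n-\alpha-8L$. Perform a high freeze, so that $\alpha<\beta=n-X<\alpha+8L$.
\end{enumerate}

The algorithm cannot stop before the freeze. If it did, Lemma~\ref{lem:book}(c) would give an alignment with $\alpha\le\beta<\alpha+L$. By Lemma~\ref{lem:split}, fewer than $7L$ items of the split side would be open. But the split side would contain $n-\beta-A>n-\alpha-L-X\ge 7L$ floating items, and all of these are open.

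So the freeze occurs, and Lemma~\ref{lem:split} applies at the end. Let $\Phi$ be the sum of $\varphi(x)$ over all plain items. By Lemmas~\ref{lem:links}(a) and~\ref{lem:weight}, the number of queries satisfies
\[
q\gtrsim n-\beta+\Phi .
\]

Suppose that the freeze is low. Let $U$ be the set of $B_0$ items that formed $\SB$ when the ending began. At that time, at least $A_0+B_0-n/L$ links already met $U$. For $x\in U$, the weight $\varphi(x)\ge d(x)$ is at least the average of its number of links then and at the end. For every other plain item we use $\varphi(x)\ge1+d(x)/2$. This gives
\[
\Phi\gtrsim(\beta-B_0)+\frac{A_0+B_0}{2}+\frac N2=\beta+\frac{X_0-Y_0}{2}+\frac N2 .
\]
Here $X_0-Y_0\gtrsim 3n/8$, and Lemma~\ref{lem:links}(b) gives $N\gtrsim X_0+\alpha\gtrsim 7n/8$. Hence $q\gtrsim n+3n/16+7n/16=13n/8$.

Suppose that the freeze is high, and first evaluate $\Phi$ using only the links made before it. The base contributes at least its number of links, which is at least its size minus $n/L$. A floating group with $s$ plain items and $t\le s$ others contributes at least $s+(s+t-1)/2$. This is at least its size $s+t$ if $s>t$, and falls short of its size by $1/2$ if $s=t$. The total so far is therefore at least $n-n/L-h/2$. By Lemma~\ref{lem:links}(b) there are $\gtrsim h$ later links, and each adds at least $1/2$. Hence $\Phi\gtrsim n$, and $q\gtrsim 2n-\beta\gtrsim13n/8$.
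\end{proof}

\subsection{Choosing the ending}

Combining the three endings gives our main result.

\begin{theorem}
\label{thm:main}
Every deterministic algorithm that solves the plurality problem for $n$ three-colored items makes at least $13n/8-O(n^{2/3})$ queries in the worst case.
\end{theorem}

\begin{proof}
Run the two-color stage. After each step, let $I$ be the set of settled items of $\SA$. End the stage as soon as one of the following holds, preferring the first if both do:
\begin{enumerate}
\item $Y<n/8$ and $g(I)\ge-8L$;
\item $X\ge n/2-4L$.
\end{enumerate}
By Lemma~\ref{lem:early}, one of these happens before the algorithm stops.

In the first case, $A\ge|I|\ge B+F/2-8L$, and so $3A\ge n+B-16L$. Since $B\le Y<n/8$, it follows that
\[
A-B\gtrsim(n-2B)/3\ge n/4 .
\]
In particular the same side was named $\SA$ one step earlier, when we also had $Y<n/8$ and hence $g(I)<-8L$. By Lemma~\ref{lem:book}(d), one step increases $g(I)$ by less than $5L$. So now $g(I)\le-3L$, and Lemma~\ref{lem:pair} applies. In the two-color stage every settled item is joined by equal answers to a class that was settled as heavy, so $u\le5n/L$. Trivially $v\le B$. Therefore
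\[
q\gtrsim\frac{3n}{2}+\frac{A-B}{2}\gtrsim\frac{13n}{8}.
\]

In the second case, if $Y\ge n/8$, then Lemma~\ref{lem:few} gives $q\gtrsim n+n/2+n/8=13n/8$.

The remaining possibility is that $X\ge n/2-4L$, $Y<n/8$, and $g(I)<-8L$. If $A-|I|\ge B$, then
\[
2|I|<A+F/2=(n+X-Y)/2\le 3n/4 .
\]
Otherwise
\[
|I|<B+F/2=(n-X+Y)/2<5n/16+2L .
\]
Either way $|I|\le3n/8$, and Lemma~\ref{lem:many} completes the proof.
\end{proof}

\section{Lower bound for small working sets}

The proof above uses the crude estimate $v\le B$. An algorithm can make $v$ large only by keeping many open classes in play at once. If it cannot do so, the first two endings are enough to match the upper bound.

\begin{lemma}
\label{lem:dead}
Suppose that the algorithm has a working set of size $m$. At any time in the two-color stage at which $X<n/2-4L$, the base contains at most $m+O(L^2)$ open classes.
\end{lemma}

\begin{proof}
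Every item of the base has been queried, so it is either held or has been put down. At most $m$ open classes contain a held item. Call the other open classes of the base \emph{dead}. A dead class is never queried again, so it never becomes heavy and stays open.

Consider the run in which the adversary continues the two-color stage until $X\ge n/2-4L$, as Lemma~\ref{lem:early} allows, and then uses the ending of Lemma~\ref{lem:few}. By Lemma~\ref{lem:split}, only $O(L)$ dead classes lie on the split side, and all but $O(L)$ of the others are separated from an item of color $c$. Those separations already exist at the present time. There are fewer than $10L$ items of color $c$ in that run. Each of them is open at the present time, and so is separated from fewer than $L$ items. Hence there are $O(L^2)$ dead classes.
\end{proof}

\begin{theorem}
\label{thm:working}
Every deterministic algorithm that solves the plurality problem for $n$ three-colored items with a working set of size $m$ makes at least $5n/3-O(m+n^{2/3})$ queries in the worst case.
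\end{theorem}

\begin{proof}
Run the two-color stage until either $X\ge n/2-4L$ or $g(\SA)\ge-8L$. Here
\[
g(\SA)=A-B-F/2=(3A-B-n)/2 .
\]
One step increases this quantity by less than $3L$, so $g(\SA)<-5L$ when the stage ends.

If $X\ge n/2-4L$, then from $3A-B<n$ we get $X-Y=A-B<n/3$. So $Y\gtrsim n/6$, and Lemma~\ref{lem:few} gives $q\gtrsim n+n/2+n/6=5n/3$.

Otherwise $g(\SA)\ge-8L$, so $A\gtrsim n/3$, and we apply Lemma~\ref{lem:pair} with $I=\SA$. Each cluster of the base either is an open class or contains a class that was settled as heavy. By Lemmas~\ref{lem:book}(a) and~\ref{lem:dead}, $u+v\le m+O(n^{2/3})$. Hence $q\gtrsim 3n/2+n/6-m=5n/3-m$.
\end{proof}

Together with Section~\ref{sec:upper}, this shows that the complexity is $(5/3+o(1))n$ for every working set size with $3\le m=o(n)$.

\section{Conclusions}

The deterministic complexity of three-color plurality lies between $(13/8-o(1))n$ and $5n/3$, and so exceeds the randomized complexity. For working sets of size $o(n)$ the upper bound is asymptotically correct. Any algorithm that saves $\varepsilon n$ queries over it must at some point hold $\Omega(\varepsilon n)$ items at once.

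We have not determined the constant for unrestricted algorithms. Our analysis loses because a link made in the two-color stage may turn out to separate an item from the third color as well. We believe that the true constant is $5/3$, and that a proof will need an adversary that introduces the third color earlier.

It would also be of interest to find the leading constants for four or more colors, and for plurality under the larger queries studied in~\cite{DeMKra,EppHir}.

\end{document}
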